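\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Orlov's conjecture for Fano varieties over non-closed fields]
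{On Orlov's rationality conjecture for Fano varieties over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orlov conjectured that a smooth projective variety with a full exceptional
collection is rational. This was recently disproved, but it remained plausible
for Fano varieties with a rational point. We show that this case is false too,
over every field $k$ of characteristic zero with $H^3(k,\bbZ/2)\neq 0$, for
example over $\bbQ$, $\bbR$ and $\bbC(t_1,t_2,t_3)$. The counterexample is a
$k$-unirational double cover of $\bbP^1\times\bbP^7$ which carries a full strong
exceptional collection of $32$ vector bundles and is not stably rational. The
construction also gives real Fano varieties with a full exceptional collection
and arbitrarily many real components. The case of algebraically closed fields is
not settled here.
\end{abstract}

\maketitle

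\section{Introduction}

Let $k$ be a field of characteristic zero, $X$ a smooth projective geometrically
connected $k$-variety, and $\Db(X)$ its bounded derived category of coherent
sheaves. Throughout, an exceptional object is defined over $k$ and has
endomorphism algebra $k$. A conjecture attributed to Orlov predicts that $X$ is
rational if $\Db(X)$ has a full exceptional collection.

Two kinds of counterexamples are known. The first is the quadric of an
anisotropic $3$-fold Pfister form; see Bernardara--Tabuada
\cite[Prop.~1.7]{BT}. It is Fano, but it has no rational point. The second is
due to Lin--Zhang--Zhang \cite[Thms.~1.4 and 1.5]{LZZ}, who found stably
irrational complex fourfolds with a full exceptional collection. One of these
fourfolds is weak Fano, but neither is Fano, and \cite[Conj.~1.9]{LZZ} proposes
that Orlov's conjecture holds for complex Fano varieties. Over an arbitrary base
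field, the statement that escapes both kinds of counterexamples is the
following.

\smallskip
\noindent\textbf{Statement $\mathrm{O}(k)$:} Every smooth Fano $k$-variety with
a rational point and a full exceptional collection is $k$-rational.
\smallskip

Thus $\mathrm O(\bbC)$ is the conjecture of Lin--Zhang--Zhang. Over any $k$, the
statement holds for quadrics and, by Ballard--Duncan--Lamarche--McFaddin
\cite{BDLM}, for forms of toric varieties; see Vial \cite{Vial} for surfaces. The
irrational toric examples in \cite{BDLM} concern a weaker notion of collection,
in which the endomorphism algebras may be field extensions of $k$.

\begin{theorem}\label{thm:main}
Let $e=(a_1)\cup(a_2)\cup(a_3)\in H^3(k,\bbZ/2)$ be a nonzero symbol. There
exists a smooth Fano $k$-variety $X$ of dimension $8$ with the following
properties.
\begin{itemize}
\item[(i)] $X$ is a double cover of $\bbP^1\times\bbP^7$ branched along a
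divisor of bidegree $(2,2)$, and there is a dominant $k$-rational map
$\bbP^8\dashrightarrow X$ of degree $2$.
\item[(ii)] $\Db(X)$ has a full strong exceptional collection of $32$ vector
bundles.
\item[(iii)] Let $K/k$ be a field extension. If $e_K=0$, then $X_K$ is rational.
If $e_K\neq0$, then $X_K$ is not universally $\mathrm{CH}_0$-trivial, hence
neither retract rational nor stably rational.
\end{itemize}
\end{theorem}

The group $H^3(k,\bbZ/2)$ is generated by symbols \cite{Voevodsky}. Taking
products with projective spaces, we therefore obtain:

\begin{corollary}\label{cor:main}
If $H^3(k,\bbZ/2)\neq0$, then $\mathrm O(k)$ is false. It fails in every
dimension $\geq8$, even for $k$-unirational Fano varieties with a full strong
exceptional collection of vector bundles, and even if ``rational'' is weakened
to ``stably rational''.
\end{corollary}

The hypothesis holds for every field with an ordering, such as $\bbQ$ and $\bbR$
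(take $a_1=a_2=a_3=-1$). It also holds for $\bbQ_p(t)$ and for the function field
of any complex variety of dimension $\geq3$. We are not aware of an earlier
counterexample to $\mathrm O(k)$ over any field.

\begin{remark}[What is not proved]
The variety $X$ is geometrically rational, so Theorem \ref{thm:main} does not
decide $\mathrm O(\bbC)$. It does show that no proof of $\mathrm O(\bbC)$ can
remain valid over complex function fields of transcendence degree $\geq 3$.
\end{remark}

\begin{remark}[Ingredients]
The variety $X$ is birational to a hypersurface $\varphi(x)=f(s)$, where
$\varphi$ is the Pfister form of $e$. Such equations are the Pfister analogues
of Ch\^atelet's conic bundles, and our proof of irrationality follows the method
of Colliot-Th\'el\`ene--Ojanguren \cite{CTO}; see also \cite{CTS}. The
exceptional collection comes from Kuznetsov's theorem on quadric fibrations
\cite{Kuznetsov} and from the canonical tilting bundle of Geigle--Lenzing
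\cite{GL}. Hyperplane sections of a fixed quadric are studied from the point of
view of homological projective duality in \cite{KP}. The evident projective model
of $\varphi(x)=f(s)$ is not Fano when $\deg(f)\geq4$. The main new step is the
construction, in \S\ref{sec:construction}, of another model which is Fano when
$\deg(f)=2\dim(\varphi)$ and $f$ is suitably chosen.
\end{remark}

\section{Application I: real Fano varieties}

The real locus of a smooth projective stably rational real variety is connected.
A full exceptional collection imposes no bound on the number of components, even
on a Fano variety.

\begin{theorem}\label{thm:real}
Let $N$ be a positive multiple of $8$. There exists a smooth $\bbQ$-unirational
Fano variety $X_N$ of dimension $N$ over $\bbQ$ such that:
\begin{itemize}
\item[(i)] $\Db(X_N)$ has a full strong exceptional collection of $4N$ vector
bundles;
\item[(ii)] $X_N(\bbR)$ has exactly $N$ connected components;
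\item[(iii)] $X_N$ is rational over $\bbQ(\sqrt{-1})$ and over $\bbQ_p$ for every
prime $p$, but it is not stably rational over $\bbR$.
\end{itemize}
\end{theorem}

\section{Application II: additive invariants and zero-cycles}

An additive invariant $E$ of dg categories sends semi-orthogonal decompositions
to direct sums; see \cite[\S2]{book}. Algebraic $K$-theory and the variants of
cyclic homology are examples. We write $A_0(X)$ for the Chow group of zero-cycles
of degree zero. The next result says that additive invariants do not see the
obstruction to rationality.

\begin{theorem}\label{thm:cycles}
Let $X$ be the variety of Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] We have $E(X)\simeq E(k)^{\oplus32}$ for every additive invariant $E$.
\item[(ii)] The cokernel of $H^4(k,\bbZ/2)\to H^4_\nr(X,\bbZ/2)$ contains
$(\bbZ/2)^{14}$.
\item[(iii)] For every field extension $K/k$, the group $A_0(X_K)$ is killed by
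$2$ and the natural map $A_0(X_K)\to K_0(X_K)$ is zero. For $K=k(X)$, the group
$A_0(X_K)$ is nonzero.
\end{itemize}
\end{theorem}

\section{Preliminaries}

\subsection{Exceptional collections}
A sequence $(F_1,\ldots,F_m)$ in a $k$-linear triangulated category is an
\emph{exceptional collection} if $\Ext^\ast(F_i,F_i)=k$ and
$\Ext^\ast(F_j,F_i)=0$ for $j>i$. It is \emph{full} if it generates the category,
and \emph{strong} if $\Ext^l(F_i,F_j)=0$ for all $i,j$ and all $l\neq0$.

\subsection{Quadratic forms}\label{sub:forms}
Our reference is \cite[Chapters V and X]{Lam}. The polar form of a quadratic form
$q$ is $b_q(x,y):=q(x+y)-q(x)-q(y)$. Let $I(k)$ be the fundamental ideal of the
Witt ring. If $q$ is nondegenerate of dimension $2m$ and its class lies in
$I^3(k)$, then its discriminant and its Clifford invariant are trivial. Hence
there is an isomorphism of $\bbZ/2$-graded algebras
\begin{equation}\label{eq:spinors}
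C(q)\simeq\End_k(S_+\oplus S_-),\qquad \dim(S_\pm)=2^{m-1}.
\end{equation}
The Pfister form of a symbol $(a_1)\cup(a_2)\cup(a_3)$ is
$\bigotimes_{i=1}^3\langle1,-a_i\rangle$. It has dimension $8$, represents $1$,
and lies in $I^3(k)$. It is isotropic if and only if the symbol vanishes; see
\cite{OVV,Voevodsky}.

\subsection{Quadric fibrations}\label{sub:fibrations}
Let $\cE$ be a vector bundle of rank $N+1\geq3$ on $\bbP^1$ with an $\cO$-valued
quadratic form which is nonzero on every fibre. Let $\bbP(\cE)$ be the bundle of
lines in $\cE$, $\iota\colon X\hookrightarrow\bbP(\cE)$ the zero locus of the
form, and $\pi\colon X\to\bbP^1$ the projection. Let $\cB_0$ and $\cB_1$ be the
even and odd parts of the sheaf of Clifford algebras. Right multiplication by the
tautological line gives an exact sequence of left $\cB_0$-modules on
$\bbP(\cE)$:
\begin{equation}\label{eq:S}
0\longrightarrow\cO(-2)\otimes\cB_0\longrightarrow\cO(-1)\otimes\cB_1
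\longrightarrow\iota_\ast\cS\longrightarrow0.
\end{equation}
On $\bbP(\cE)$ and on $X$, the twist $(j)$ refers to the relative bundle
$\cO(j)$. Kuznetsov \cite[Thm.~4.2 and its proof]{Kuznetsov} showed that the
functor
\[
\Phi\colon\Db(\bbP^1,\cB_0)\longrightarrow\Db(X),\qquad
M\mapsto\pi^\ast M\otimes^{\mathbf L}_{\cB_0}\cS,
\]
is fully faithful, and that there is a semi-orthogonal decomposition
\begin{equation}\label{eq:SOD}
\Db(X)=\langle\,\mathrm{Im}(\Phi),\ \pi^\ast\Db(\bbP^1),\
\pi^\ast\Db(\bbP^1)(1),\ \ldots,\ \pi^\ast\Db(\bbP^1)(N-2)\,\rangle.
\end{equation}
We have normalized the twists according to \eqref{eq:S}, which gives
$R\pi_\ast\cS(-j)=0$ for $0\leq j\leq N-2$. For non-closed base fields, see
\cite[Thm.~2.2.1]{ABB}.

\subsection{Unramified cohomology}\label{sub:unramified}
For $X$ smooth and projective, $H^i_\nr(X,\bbZ/2)$ is the group of classes in
$H^i(k(X),\bbZ/2)$ whose residues vanish along all prime divisors of $X$. We say
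that $X$ is universally $\mathrm{CH}_0$-trivial if
$\deg\colon\mathrm{CH}_0(X_K)\to\bbZ$ is bijective for all $K/k$. Stably rational
varieties are retract rational, and retract rational varieties are universally
$\mathrm{CH}_0$-trivial. If $X(k)\neq\emptyset$, then $X$ is universally
$\mathrm{CH}_0$-trivial as soon as $A_0(X_{k(X)})=0$. For these facts, see
\cite[\S1]{CTP}. We also need two theorems.
\begin{itemize}
\item[(U1)] If $X$ is universally $\mathrm{CH}_0$-trivial, then
$H^i(k,\bbZ/2)\to H^i_\nr(X,\bbZ/2)$ is bijective for all $i$ (Merkurjev
\cite[Thm.~2.11]{Merkurjev}).
\item[(U2)] Let $F$ be a field of characteristic zero, $\varphi$ the Pfister form
of a symbol $e\in H^3(F,\bbZ/2)$, and $f\in F^\times$. Let $Y$ be the quadric of
$\varphi\perp\langle-f\rangle$. Then the kernel of
$H^4(F,\bbZ/2)\to H^4(F(Y),\bbZ/2)$ is generated by $e\cup(f)$
(Orlov--Vishik--Voevodsky \cite[Thm.~2.1]{OVV}, together with \cite{Voevodsky}).
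\end{itemize}

\section{A Fano family of hyperplane sections}\label{sec:construction}

In this section and the next, we fix a pair $(\varphi,f)$ such that:
\begin{itemize}
\item[(a)] $\varphi$ is an anisotropic quadratic form on $k^N$, with $N\geq8$,
whose class lies in $I^3(k)$;
\item[(b)] $f\in k[s]$ has degree $2N$ and has $2N$ distinct roots in $k$;
\item[(c)] there are distinct $w_1,\ldots,w_N\in k$ such that each $f(w_i)$ is a
nonzero value of $\varphi$.
\end{itemize}
We write $R$ for the set of roots of $f$.

\begin{lemma}\label{lem:basis}
There exist $\delta\in k^\times$ and a basis $p_1,\ldots,p_N,u$ of the space of
polynomials of degree $\leq N$ such that
$f=\varphi(p_1,\ldots,p_N)-\delta u^2$.
\end{lemma}

\begin{proof}
Let $x\in k^N$ be nonzero. The reflection in a nonzero vector $y$ sends $x$ to
$x-b_\varphi(x,y)\varphi(y)^{-1}y$. Hence the span of the vectors with the same
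value as $x$ contains every $y$ with $b_\varphi(x,y)\neq0$, and so equals $k^N$.
By (c), we can therefore choose, one vector at a time, a basis $x_1,\ldots,x_N$
of $k^N$ with $\varphi(x_i)=f(w_i)$.

Let $p^0\in k[s]^N$ be the vector of polynomials of degree $\leq N-1$ with
$p^0(w_i)=x_i$. Since the $x_i$ form a basis, the components of $p^0$ form a
basis of the polynomials of degree $\leq N-1$. Put $u:=\prod_i(s-w_i)$. The
polynomial $f-\varphi(p^0)$ vanishes at every $w_i$, so it equals $uv$ with
$\deg(v)\leq N$. As $b_\varphi$ is nondegenerate, we can write
$v=b_\varphi(a,p^0)+\lambda u$ with $a\in k^N$ and $\lambda\in k$. Then
\[
f=\varphi(p^0)+u\,b_\varphi(a,p^0)+\lambda u^2
 =\varphi(p^0+ua)-(\varphi(a)-\lambda)\,u^2 .
\]
Set $p:=p^0+ua$ and $\delta:=\varphi(a)-\lambda$. The components of $p$, together
with $u$, form a basis of the polynomials of degree $\leq N$.

Suppose that $\delta=0$, and let $r\in R$. Then $\varphi(p(r))=0$, so $p(r)=0$
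because $\varphi$ is anisotropic. Thus $r$ is a multiple root of $f=\varphi(p)$,
which contradicts (b).
\end{proof}

Consider the space $V:=k^N\oplus k\oplus k$ with the quadratic form
\[
q(x,y,z):=\varphi(x)-\delta y^2+\delta z^2 .
\]
This is the sum of $\varphi$ and a hyperbolic plane. Let $Q\subset\bbP(V)$ be the
associated smooth quadric, of dimension $N$. The vector
$\nu(s):=(p(s),u(s),0)$ satisfies
\begin{equation}\label{eq:norm}
q(\nu(s))=f(s).
\end{equation}
After homogenization, $\nu$ defines a line subbundle $\cO(-N)\subset V\otimes\cO$
on $\bbP^1$, and $f$ becomes a section of $\cO(2N)$ with zero locus $R$. The
orthogonal complement $\cE:=\nu^\perp\subset V\otimes\cO$ has rank $N+1$ and
degree $-N$. We define
\[
X(\varphi,f):=\{(s,v)\in\bbP^1\times Q\ |\ b_q(\nu(s),v)=0\}.
\]
This is the quadric fibration $\pi\colon X(\varphi,f)\to\bbP^1$ attached to
$(\cE,q|_\cE)$. It depends on the choices made in Lemma \ref{lem:basis}, which we
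fix once and for all.

\begin{proposition}\label{prop:geometry}
Let $X:=X(\varphi,f)$.
\begin{itemize}
\item[(i)] The fibre of $\pi$ over a point $s\notin R$, closed or generic, is the
quadric of $\varphi\perp\langle-f(s)\rangle$. The fibre over $r\in R$ is the cone
with vertex $\nu(r)$ over the quadric of $\varphi$.
\item[(ii)] $X$ is a smooth Fano variety of dimension $N$. It is a double cover
of $\bbP^1\times\bbP^{N-1}$ branched along a divisor of bidegree $(2,2)$.
\item[(iii)] There is a dominant $k$-rational map $\bbP^N\dashrightarrow X$ of
degree $2$.
\item[(iv)] If $\varphi$ is isotropic over an extension $K/k$, then $X_K$ is
rational.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $f(s)\neq0$, then over the residue field of $s$ the form $q$ is isometric
to $\varphi\perp\langle-f(s),f(s)\rangle$. By \eqref{eq:norm}, it is also
isometric to $q|_{\cE_s}\perp\langle f(s)\rangle$. Witt cancellation gives the
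first claim. If $r\in R$, then $\nu(r)$ is a nonzero isotropic vector. It spans
the radical of $\cE_r$, and $q$ is the sum of $\cE_r/\langle\nu(r)\rangle$ and a
hyperbolic plane. Witt cancellation gives the second claim.

(ii) By (i), the morphism $\pi$ is smooth away from the vertices $(r,\nu(r))$. At
such a point, the derivative with respect to $s$ of the equation of $X$ in
$\bbP^1\times Q$ is $b_q(\nu'(r),\nu(r))=f'(r)\neq0$. Hence $X$ is smooth of
dimension $N$.

Let $V'\subset V$ be the hyperplane $z=0$. Since $\nu$ takes values in $V'$, we
have an orthogonal decomposition $\cE=\cE'\oplus\cO$. Here $\cO$ is the $z$-axis
and $\cE'$ is the kernel of $b_q(\nu,-)\colon V'\otimes\cO\to\cO(N)$. By Lemma
\ref{lem:basis}, this map identifies $V'$ with $H^0(\bbP^1,\cO(N))$. Therefore
$\cE'$ has no cohomology, and so $\cE'\simeq\cO(-1)^{\oplus N}$. In the
corresponding coordinates $t=(t_1,\ldots,t_N)$, the variety $X$ is given by
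\begin{equation}\label{eq:cover}
\delta z^2+G(s,t)=0,
\end{equation}
where $G$ is a form of bidegree $(2,2)$ on
$\bbP(\cE')=\bbP^1\times\bbP^{N-1}$. Since $\delta\neq0$, the projection
$X\to\bbP^1\times\bbP^{N-1}$ is a finite double cover. By the Hurwitz formula,
$\omega_X^{-1}$ is the pull-back of $\cO(1,N-1)$, which is ample.

(iii) Fix $r\in R$, and write the vertex of $\pi^{-1}(r)$ as $(r,t^0,0)$ in the
coordinates of \eqref{eq:cover}. It is a singular point of its fibre, so $G$ and
all the $\partial G/\partial t_i$ vanish there. Since $X$ is smooth,
$\partial G/\partial s$ does not. Hence the binary quadratic form $G(-,t^0)$ has
two distinct zeros. The curve $C\subset X$ defined by $t=t^0$ is therefore a
smooth conic. It has a rational point, so $C\simeq\bbP^1$, and $\pi|_C$ has
degree $2$. The generic fibre of $X\times_{\bbP^1}C\to C$ is a smooth quadric
with a rational point. Thus $X\times_{\bbP^1}C$ is $k$-rational, and it maps onto
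$X$ with degree $2$.

(iv) By (i), the generic fibre of $X_K\to\bbP^1_K$ is a smooth isotropic quadric.
\end{proof}

\section{The exceptional collection}

We first compute the even Clifford algebra $\cB_0$ of $(\cE,q|_\cE)$. By (a), the
class of $q$ lies in $I^3(k)$. Fix an isomorphism \eqref{eq:spinors}, so that
$\dim(S_\pm)=2h$ with $h:=2^{N/2-1}$. For $r\in R$, put
\[
K_r:=\ker\big(\nu(r)\colon S_+\to S_-\big).
\]

\begin{proposition}\label{prop:order}
We have $\dim(K_r)=h$. The action of $C_0(q)$ on $S_+$ identifies $\cB_0$ with
\[
\cB:=\{\beta\in\End(S_+)\otimes\cO_{\bbP^1}\ |\
\beta(r)(K_r)\subseteq K_r\text{ for all }r\in R\}.
\]
\end{proposition}

\begin{proof}
Choose $v\in V$ with $b_q(\nu(r),v)=1$. In $C(q)$ we have $\nu(r)^2=0$ and
$\nu(r)v+v\nu(r)=1$. Hence the kernel of $\nu(r)$ on $S_+\oplus S_-$ equals its
image, and has dimension $2h$. The vector $(0,0,1)$ acts by an odd automorphism
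which anticommutes with $\nu(r)$. It exchanges the even and odd parts of this
kernel, so $\dim(K_r)=h$.

The inclusion $\cE\subset V\otimes\cO$ induces a homomorphism
$\cB_0\to\End(S_+)\otimes\cO$. Both sides are locally free of rank $2^N$. The
generic fibre of $\cB_0$ is simple, being the even Clifford algebra of a
nondegenerate form of odd dimension. Hence this homomorphism is injective.
Sections of $\cE$ anticommute with $\nu$, so sections of $\cB_0$ commute with
$\nu$. The image is therefore contained in $\cB$.

It remains to compare degrees. The bundle $\cB_0$ has a filtration with graded
pieces $\bigwedge^{2i}\cE$, so
\[
\deg(\cB_0)=\sum_{i\geq1}\binom{N}{2i-1}\deg(\cE)=-2^{N-1}N .
\]
The subsheaf $\cB\subset\End(S_+)\otimes\cO$ has colength $h^2=2^{N-2}$ at each
of the $2N$ points of $R$. Hence $\deg(\cB)=-2^{N-1}N$ as well, and $\cB_0=\cB$.
\end{proof}

The canonical anti-automorphism of the Clifford algebra identifies left and right
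$\cB$-modules, and we work with left ones. Let $P:=S_+\otimes\cO_{\bbP^1}$. For
$r\in R$, let $P_r\supset P$ be the sheaf of $S_+$-valued rational functions
which are regular away from $r$ and have at most a simple pole at $r$, with
residue in $K_r$. These are $\cB$-modules.

\begin{proposition}\label{prop:canonical}
The sequence $\big(P,\ (P_r)_{r\in R},\ P\otimes\cO(1)\big)$, with $R$ ordered
arbitrarily, is a full strong exceptional collection in $\Db(\bbP^1,\cB)$. It
consists of $2N+2$ locally projective modules.
\end{proposition}

\begin{proof}
Away from $R$, the sheaf $\cB$ is a matrix algebra and $P=P_r$ is its standard
module. Let $A$ be the local ring at $r\in R$ and $\varpi:=s-r$. In a basis of
$S_+$ extending a basis of $K_r$, the stalk of $\cB$ at $r$ is
\[
\begin{pmatrix}M_h(A)&M_h(A)\\ \varpi M_h(A)&M_h(A)\end{pmatrix}.
\]
Its first $h$ columns are isomorphic to the stalk of $P_r$, and its last $h$
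columns to the stalk of $P$. Hence $P$ and the $P_r$ are locally projective, and
$\Lambda:=P\oplus\bigoplus_rP_r$ is locally a projective generator. In
particular,
\[
\Ext^l_\cB(M,M')=H^l(\bbP^1,\sHom_\cB(M,M'))
\]
for any two members $M,M'$ of the sequence.

All these modules are lattices in $S_+\otimes k(s)$, whose endomorphisms over the
generic fibre of $\cB$ are scalars. So $\sHom_\cB(M,M')$ is the sheaf of rational
functions $\lambda$ with $\lambda M\subseteq M'$. Since $0\neq K_r\neq S_+$, we
obtain, for $r\neq r'$,
\begin{gather*}
\sHom_\cB(P,P)=\sHom_\cB(P_r,P_r)=\sHom_\cB(P,P_r)=\cO,\\
\sHom_\cB(P_r,P)=\sHom_\cB(P_r,P_{r'})\simeq\cO(-1).
\end{gather*}
It follows that $\sHom_\cB(M,M')$ is $\cO$ if $M=M'$, is $\cO(-1)$ if $M$ comes
after $M'$, and is one of $\cO(-1)$, $\cO$, $\cO(1)$ if $M$ comes before $M'$.
Thus the sequence is a strong exceptional collection.

Let $\cT$ be the triangulated subcategory that it generates. By the Euler
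sequence, $\cT$ contains $P\otimes\cO(m)$ for all $m\in\bbZ$. It also contains
the torsion module $P_r/P$, which is isomorphic to all its twists. Hence $\cT$
contains $\Lambda\otimes\cO(m)$ for all $m$. If $M\in\cT^\perp$, then every twist
of $\sHom_\cB(\Lambda,M)\in\Db(\bbP^1)$ has zero hypercohomology. So this complex
is zero, and $M=0$. As $\cT$ is generated by an exceptional collection, it is
right admissible. We conclude that $\cT=\Db(\bbP^1,\cB)$.
\end{proof}

\begin{proposition}\label{prop:collection}
The variety $X:=X(\varphi,f)$ has a full strong exceptional collection of $4N$
vector bundles.
\end{proposition}

\begin{proof}
Put $H:=\pi^\ast\cO_{\bbP^1}(1)$. The subcategory $\mathrm{Im}(\Phi)$ is stable
under $-\otimes H$, and $\omega_X^{-1}$ is the product of $\cO(N-1)$ and a power
of $H$. By Serre duality, \eqref{eq:SOD} therefore gives
\[
\Db(X)=\langle\,\pi^\ast\Db(\bbP^1),\ \ldots,\ \pi^\ast\Db(\bbP^1)(N-2),\
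\mathrm{Im}(\Phi)(N-1)\,\rangle .
\]
For $0\leq j\leq N-2$, let $\cC_j$ be the pair $(\cO(j),\cO(j)\otimes H)$. Let
$\cC_{N-1}$ consist of the objects $\Phi(M)(N-1)$, where $M$ runs through the
collection of Proposition \ref{prop:canonical}. Each $\cC_j$ is a full strong
exceptional collection in the corresponding component. Hence, for every integer
$m$,
\begin{equation}\label{eq:collection}
\big(\cC_0,\ \cC_1\otimes H^{m},\ \cC_2\otimes H^{2m},\ \ldots,\
\cC_{N-1}\otimes H^{(N-1)m}\big)
\end{equation}
is a full exceptional collection on $X$. Its length is $2(N-1)+(2N+2)=4N$.

By \eqref{eq:S}, the sheaf $\cS$ is maximal Cohen--Macaulay on $X$. Since $X$ is
smooth, $\cS$ is locally free. If $M$ is locally projective, then $\Phi(M)$ is,
locally over $\bbP^1$, a direct summand of a finite sum of copies of $\cS$. So
\eqref{eq:collection} consists of vector bundles.

On $\bbP(\cE)$, the line bundles $\cO(d)$ with $d\geq-1$ have no higher direct
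images. By the structure sequence of $X$ and by \eqref{eq:S}, the same holds for
$\cO_X(d)$ and $\cS(d)$ whenever $d\geq1$. Let $F\in\cC_i$ and $F'\in\cC_j$ with
$i<j$. Then $F$ is a line bundle, and $F^\vee\otimes F'$ has no higher direct
images by what we have just seen. Therefore
\[
\Ext^l(F\otimes H^{im},F'\otimes H^{jm})
=H^l\big(\bbP^1,\pi_\ast(F^\vee\otimes F')\otimes\cO((j-i)m)\big).
\]
For $m\gg0$, these groups vanish for all $l\neq0$, and \eqref{eq:collection} is
strong.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\varphi$ be the Pfister form of $e$. It satisfies condition (a) of
\S\ref{sec:construction} with $N=8$.

\subsection*{The polynomial $f$}
The maps $s\mapsto-s$ and $s\mapsto(1+s)/(1-s)$ generate a dihedral subgroup of
order $8$ of $\mathrm{PGL}_2(\bbQ)$. This subgroup preserves the function
\[
\lambda(s):=\frac{(s^2+1)^4}{s^2(s^2-1)^2}.
\]
The orbits of $2$, $4$ and $5$ are the disjoint sets
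\[
\{\pm2,\pm\tfrac12,\pm3,\pm\tfrac13\},\qquad
\{\pm4,\pm\tfrac14,\pm\tfrac53,\pm\tfrac35\},\qquad
\{\pm5,\pm\tfrac15,\pm\tfrac32,\pm\tfrac23\}.
\]
For $a\in\{2,4,5\}$, the polynomial
$F_a(s):=(s^2+1)^4-\lambda(a)s^2(s^2-1)^2$ has degree $8$, and its roots are the
eight points of the orbit of $a$. In particular, the three numbers $\lambda(a)$
are distinct. Put
\[
\mu:=(\lambda(5)-\lambda(2))(\lambda(5)-\lambda(4)),\qquad f:=\mu F_2F_4 .
\]
Then $f$ has degree $16$ and $16$ distinct rational roots. If $w$ is one of the
eight points of the orbit of $5$, then
$F_a(w)=(\lambda(5)-\lambda(a))w^2(w^2-1)^2$. Hence
$f(w)=\mu^2w^4(w^2-1)^4$ is a nonzero square, and so a value of $\varphi$. Thus
conditions (b) and (c) hold.

Let $X:=X(\varphi,f)$. Items (i) and (ii) of Theorem \ref{thm:main} follow from
Propositions \ref{prop:geometry} and \ref{prop:collection}. If $e_K=0$, then
$\varphi_K$ is isotropic and $X_K$ is rational by Proposition
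\ref{prop:geometry}(iv).

\subsection*{Irrationality}
Let $K/k$ be an extension with $e_K\neq0$. For a subset $I\subseteq R$ of even
cardinality, put
\[
g_I:=\prod_{r\in I}(s-r),\qquad
\alpha_I:=e_K\cup(g_I)\in H^4(K(s),\bbZ/2).
\]

\begin{lemma}\label{lem:unramified}
The class $\pi^\ast\alpha_I$ belongs to $H^4_\nr(X_K,\bbZ/2)$. If
$I\neq\emptyset,R$, then it does not come from $H^4(K,\bbZ/2)$.
\end{lemma}

\begin{proof}
The residue of $\pi^\ast\alpha_I$ along a prime divisor $D\subset X_K$ is
$\mathrm{ord}_D(g_I)\cdot e_{K(D)}$. By Proposition \ref{prop:geometry}(i), all
fibres of $\pi$ are integral. Since $g_I$ has even degree, $\mathrm{ord}_D(g_I)$
is odd only when $D$ is the fibre over some $r\in I$. That fibre is a cone over
the quadric of $\varphi$. Hence $\varphi$ is isotropic over $K(D)$, and
$e_{K(D)}=0$. This proves the first claim.

Suppose that $\pi^\ast\alpha_I$ comes from $\beta\in H^4(K,\bbZ/2)$. The generic
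fibre of $\pi$ is the quadric of $\varphi\perp\langle-f\rangle$. By (U2), there
is an $\varepsilon\in\{0,1\}$ such that
\[
\alpha_I=\beta+\varepsilon\cdot e_K\cup(f)\quad\text{in }H^4(K(s),\bbZ/2).
\]
Take residues at a point $r\in R$. On the right we obtain
$\varepsilon\cdot e_K$, which does not depend on $r$. On the left we obtain $e_K$
if $r\in I$ and $0$ otherwise. Since $e_K\neq0$, this forces $I=\emptyset$ or
$I=R$.
\end{proof}

Apply Lemma \ref{lem:unramified} to a subset $I$ with two elements. By (U1), the
variety $X_K$ is not universally $\mathrm{CH}_0$-trivial. By
\S\ref{sub:unramified}, it is neither retract rational nor stably rational. This
completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:real}}

Let $k=\bbQ$, let $\varphi$ be the sum of $N$ squares, and let
$f:=\prod_{j=1}^{2N}(s-j)$. The form $\varphi$ is a sum of $N/8$ copies of the
Pfister form of $(-1)\cup(-1)\cup(-1)$, so condition (a) holds. Condition (b) is
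clear. Condition (c) holds with $w_i=-i$, because every positive rational number
is a sum of four squares.

Let $X_N:=X(\varphi,f)$. By Propositions \ref{prop:geometry} and
\ref{prop:collection}, it is a $\bbQ$-unirational Fano variety satisfying (i).

By Proposition \ref{prop:geometry}(i), the fibre of $X_N(\bbR)\to\bbP^1(\bbR)$
over $s$ is an $(N-1)$-sphere if $f(s)>0$, a point if $f(s)=0$, and empty if
$f(s)<0$. This is a map of compact spaces whose nonempty fibres are connected.
Hence the components of $X_N(\bbR)$ correspond to those of its image
$\{f\geq0\}$. The $2N$ simple roots of $f$ cut the circle $\bbP^1(\bbR)$ into
arcs of alternating sign, so this image has $N$ components. This proves (ii).

The form $\varphi$ is isotropic over $\bbQ(\sqrt{-1})$. It is also isotropic over
every $\bbQ_p$, since its dimension is at least $5$. So $X_N$ is rational over
these fields by Proposition \ref{prop:geometry}(iv). Finally, a smooth projective
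real variety $Y$ with $c\geq1$ real components satisfies
$A_0(Y)/2\simeq(\bbZ/2)^{c-1}$; see \cite{CTI}. Hence
$A_0((X_N)_\bbR)\neq0$, and $X_N$ is not stably rational over $\bbR$. This proves
(iii).

\section{Proof of Theorem \ref{thm:cycles}}

Item (i) follows from Theorem \ref{thm:main}(ii).

The subsets of $R$ of even cardinality form a group $(\bbZ/2)^{15}$ under
symmetric difference, and $I\mapsto\pi^\ast\alpha_I$ is a homomorphism. By Lemma
\ref{lem:unramified} with $K=k$, the induced map to
$H^4_\nr(X,\bbZ/2)/H^4(k,\bbZ/2)$ has kernel of order at most $2$. This proves
(ii).

By Theorem \ref{thm:main}(iii), the variety $X$ is rational over $K(\sqrt{a_1})$,
so $A_0$ vanishes over that field. By restriction and corestriction, $A_0(X_K)$
is killed by $2$. The group $K_0(X_K)\simeq\bbZ^{32}$ is torsion-free, so the map
$A_0(X_K)\to K_0(X_K)$ is zero. Finally, $X$ has a rational point and is not
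universally $\mathrm{CH}_0$-trivial. By \S\ref{sub:unramified}, we conclude that
$A_0(X_{k(X)})\neq0$. This proves (iii).

\end{document}
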